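# The size of the $J$ and Kleibergen–Paap overidentification tests with weak instruments and heteroskedasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lane and Windmeijer (2025) derive weak-instrument limits for Hansen's $J$-test and the Kleibergen–Paap ($KP$) test under a high-level assumption, and recommend $KP$ on simulation evidence. We obtain explicit limits without that assumption and use them to compare the tests analytically, for any numbers of instruments and regressors. Under unrestricted heteroskedasticity both tests have size one at every critical value, and for $KP$ this is so at every value of the concentration matrix. When one scalar function scales all the errors, a single explicit distribution bounds the size of $KP$ from above and that of $J$ from below. The bound for $KP$ is sharp if there are at most twice as many instruments as regressors. With one overidentifying restriction, the exact size of the nominal 5% test is 34.1%. At any given level, $KP$ has exactly nominal size under all sufficiently mild heteroskedasticity, whereas $J$ never has. However, $KP$ is valid at all levels only if the moment variance is proportional to its homoskedastic form.

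## 1 Introduction

When a linear instrumental variables (IV) model has $k$ instruments and $m<k$ endogenous regressors, its $q=k-m$ overidentifying restrictions can be tested. The usual heteroskedasticity-robust choice is the two-step $J$-test of Hansen (1982). An alternative is the rank test of Kleibergen and Paap (2006). Windmeijer (2024) shows that these are the same robust score test, evaluated at 2SLS and at LIML respectively. With strong instruments both statistics are asymptotically $\chi^2_q$ under the null.

Lane and Windmeijer (2025, Theorem 3.7) derive the limit of this score test under the weak-instrument asymptotics of Staiger and Stock (1997). Their limit contains a random variance matrix whose existence is assumed, and it does not yield a bound on the size of either test. They compare the tests by simulation and recommend $KP$ because its worst distortions appear less severe.

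In this paper we make the limit explicit and determine when that recommendation is correct. Size means the largest limiting null rejection probability over the structural and first-stage coefficients. For a critical value $c$, let
$$p_q(c)=\mathbb P\left(S+S^2/\xi^2>c\right),\qquad S\sim\chi^2_q\ \text{ and }\ \xi\sim N(0,1)\ \text{ independent}.\tag{1.1}$$
We prove the following for all $k>m\ge1$.

1. Over unrestricted heteroskedasticity, both tests have size one for every $c$. Each can reject almost always in a design where the other works.
2. The size of $J$ is at least $p_q(c)$ under every form of heteroskedasticity. The size of $KP$ is at most $p_q(c)$ under scalar heteroskedasticity, which includes both Monte Carlo designs of Lane and Windmeijer. The latter bound is sharp when $k\le2m$.
3. For each $c$, $KP$ has exactly nominal size in a neighbourhood of homoskedasticity.
4. For each form of heteroskedasticity, the size of $KP$ at nominal level $\alpha$ is $\alpha^{\gamma+o(1)}$ as $\alpha\to0$. We identify $\gamma$, and it equals one only when the moment variance is proportional to its homoskedastic form.

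Under homoskedasticity, the $\chi^2_q$ bound for the LIML-based test is known from Schott (1984), Cragg and Donald (1993) and Guggenberger et al. (2012). Guggenberger, Kleibergen and Mavroeidis (2024) extend it to Kronecker variances by reweighting the statistic, so their test is not $KP$. Davidson and MacKinnon (2015) show that homoskedastic overidentification statistics behave singularly as instrument strength tends to zero and the error correlation tends to $\pm1$. Our lower bound for $J$ uses the same corner of the parameter space.

The closest result for $KP$ is an example of Chen and Fang (2019), who show numerically that it can over-reject at a zero $2\times2$ matrix. Their variance matrix has an antisymmetric off-diagonal block, so it cannot arise from heteroskedasticity with independent observations. The continuously updated $J$-statistic is a different statistic from those studied here. It is always bounded by $\chi^2_k$ in the limit; see for example Moreira, Newey and Sharifvaghefi (2026).

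Section 2 sets out the model and the statistics. Section 3 states the limit theorem and the size results, Section 4 gives numerical values, and Section 5 concludes. Proofs are in the Appendix.

## 2 Linear IV model, estimators and test statistics

The model is
$$y=X\beta+u,\qquad X=Z\Pi+V,$$
with $X$ of order $n\times m$ and $Z$ of order $n\times k$. The reduced form for $W=[y\ \ X]$ is $W=Z\bar\Pi+\bar V$, and the null hypothesis is $\bar\Pi=\Pi[\beta\ \ I_m]$. Rows are written $z_i'$, $w_i'$, $v_i'$ and $\bar v_i'$.

For a matrix $A$ of full column rank, put $A^+=(A'A)^{-1}A'$, $P_A=AA^+$ and $P_A^\perp=I-P_A$. The smallest singular value of $A$ is $\sigma(A)$. The standard basis of $\mathbb R^{m+1}$ is $e_0,\dots,e_m$, and its vectors are partitioned as $b=(b_0,b_X')'$.

**Assumption 2.1.** *The integers $k>m\ge1$ are fixed. The pairs $(z_i,\bar v_i)$ are i.i.d. with a law that does not depend on $n$, and $\mathbb E[z_i\bar v_i']=0$. The matrices $Q=\mathbb E[z_iz_i']$, $\Sigma=\mathbb E[\bar v_i\bar v_i']$ and $\bar\Omega=\mathbb E[\bar v_i\bar v_i'\otimes z_iz_i']$ are finite and positive definite.*

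Let $T$ be the lower triangular matrix with positive diagonal such that $T'\Sigma T=I$. Define
$$\Omega=(T\otimes Q^{-1/2})'\,\bar\Omega\,(T\otimes Q^{-1/2}),\qquad \Omega(b)=(b\otimes I_k)'\,\Omega\,(b\otimes I_k),\qquad \omega(a,b)=a'\Omega(b)a .$$
Let $\omega_{\min}$ and $\omega_{\max}$ be the extremes of $\omega$ over unit vectors $a$ and $b$. We measure the strength of heteroskedasticity by
$$\kappa=\omega_{\max}/\omega_{\min}.$$
The $k\times k$ blocks of $\Omega$ satisfy $\Omega_{jl}=\Omega_{lj}$, so
$$2\Omega_{jl}=\Omega(e_j+e_l)-\Omega(e_j)-\Omega(e_l).\tag{2.1}$$
Hence $\kappa=1$ if and only if $\bar\Omega$ is proportional to $\Sigma\otimes Q$.

Let $\mathcal H$ be the set of all $\Omega$ that arise under Assumption 2.1. Heteroskedasticity is *scalar* if $\mathbb E[\bar v_i\bar v_i'\mid z_i]=h(z_i)\Sigma$ for some function $h$. In that case $\Omega$ belongs to
$$\mathcal H_S=\{I_{m+1}\otimes H: H\text{ positive definite}\}\subset\mathcal H .$$

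### 2.1 Estimators

The two estimators are
$$\hat\beta_{2SLS}=(X'P_ZX)^{-1}X'P_Zy,\qquad \hat\beta_L=\arg\min_\beta\frac{(y-X\beta)'P_Z(y-X\beta)}{(y-X\beta)'(y-X\beta)} .$$
For either, write $\hat u=y-X\hat\beta$. The fitted regressors are $\hat X=P_ZX$ for 2SLS and $\hat X=Z(Z'P^\perp_{\hat u}Z)^{-1}Z'P^\perp_{\hat u}X$ for LIML.

### 2.2 Test statistics

Let $Z_2$ consist of $q$ columns of $Z$, and let $\tilde Z=P^\perp_{\hat X}Z_2$ have rows $\tilde z_i'$. The robust score statistic is
$$S_r(\hat\beta)=\hat u'\tilde Z\Big(\sum_{i=1}^n\hat u_i^2\tilde z_i\tilde z_i'\Big)^{-1}\tilde Z'\hat u .\tag{2.2}$$
Following Windmeijer (2024) and Lane and Windmeijer (2025), we take $J=S_r(\hat\beta_{2SLS})$ and $KP=S_r(\hat\beta_L)$.

### 2.3 Relation to rank tests

For a $k\times(m+1)$ matrix $Y=[Y_0\ \ Y_X]$, consider
$$b'Y'U\,[U'\Omega(b)U]^{-1}\,U'Yb .\tag{2.3}$$
Two choices of $(b,U)$ are relevant.

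- $\mathcal J(Y,\Omega)$ is (2.3) with $b=(1,-(Y_X^+Y_0)')'$ and $U$ an orthonormal basis of $\operatorname{col}(Y_X)^\perp$.
- $\mathcal K(Y,\Omega)$ is (2.3) with $b$ the last right singular vector and $U$ the last $q$ left singular vectors in a full singular value decomposition of $Y$.

Call $Y$ *regular* if $\sigma(Y)$ is positive and simple. Regular matrices form an open set of full measure. On this set both functions are continuous and homogeneous of degree two in $Y$. For $\mathcal K$, the space $\operatorname{col}(U)$ is the orthogonal complement of $Yb^\perp=\{Yg:g'b=0\}$.

Define $\hat T$ and $\hat\Omega$ like $T$ and $\Omega$, with $(Q,\Sigma,\bar\Omega)$ replaced by $(Z'Z/n,\ W'W/n,\ n^{-1}\sum_i w_iw_i'\otimes z_iz_i')$. Put $\hat Y=(Z'Z)^{-1/2}Z'W\hat T$. The following is a form of the equivalence in Windmeijer (2024).

**Lemma 2.2.** *If $\hat Y$ is regular and the statistics are defined, then $J=\mathcal J(\hat Y,\hat\Omega)$ and $KP=\mathcal K(\hat Y,\hat\Omega)$.*

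We also use the minimum distance, or robust Cragg–Donald, function
$$\mathcal D(Y,\Omega)=\min_{\operatorname{rank}M\le m}\operatorname{vec}(Y-M)'\Omega^{-1}\operatorname{vec}(Y-M)=\min_{|g|=1}\,g'Y'\Omega(g)^{-1}Yg .\tag{2.4}$$
The second expression follows by first minimising subject to $Mg=0$.

## 3 Weak instruments under heteroskedasticity

**Assumption 3.1.** *$\bar\Pi=\bar C/\sqrt n$ for a fixed $k\times(m+1)$ matrix $\bar C$.*

Under the null, $\Pi=C/\sqrt n$ and $\bar C=C[\beta\ \ I_m]$. Since $\bar C$ is unrestricted, the assumption also covers rank-deficient first stages and local alternatives.

**Theorem 3.2.** *Let Assumptions 2.1 and 3.1 hold. Then*
$$(J,KP)\overset d\to\big(\mathcal J(Y,\Omega),\mathcal K(Y,\Omega)\big),\qquad \operatorname{vec}Y\sim N(\operatorname{vec}M,\Omega),\qquad M=Q^{1/2}\bar CT,$$
*and both limits have continuous distribution functions.*

This removes Assumption 3.6 and the rank condition from Theorem 3.7 of Lane and Windmeijer (2025). It also identifies their random variance matrix, which is $U'\Omega(b)U$ up to a change of basis and scale.

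### 3.1 Overidentification testing

Fix $c>0$ and write $\alpha(c)=\mathbb P(\chi^2_q>c)$ for the nominal level. A *null design* consists of a law satisfying Assumption 2.1, a vector $\beta$ and a matrix $C$ of rank $m$. Its concentration matrix is
$$\mu^2=k\,\mathcal V^{-1/2}C'QC\,\mathcal V^{-1/2},\qquad \mathcal V=\mathbb E[(z_i'Q^{-1}z_i)\,v_iv_i'] .$$

The matrix $\Omega$ can be estimated consistently, while $\beta$ and $C$ cannot. We therefore hold the law of $(z_i,\bar v_i)$ fixed and define
$$\operatorname{Sz}_{KP}(c,\Omega)=\sup_{\beta,C}\ \lim_{n\to\infty}\mathbb P(KP>c)=\sup_{\operatorname{rank}M\le m}\mathbb P\big(\mathcal K(Y,\Omega)>c\big),\tag{3.1}$$
and likewise $\operatorname{Sz}_J(c,\Omega)$. The second equality holds because the matrices $Q^{1/2}C[\beta\ \ I_m]T$ are dense among those of rank at most $m$, and the law of $Y$ is continuous in $M$ in total variation.

**Theorem 3.3.** *For every $c>0$,*
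$$\sup_{\Omega\in\mathcal H}\operatorname{Sz}_J(c,\Omega)=\sup_{\Omega\in\mathcal H}\operatorname{Sz}_{KP}(c,\Omega)=1 .$$
*More precisely, let $\delta>0$.*

*(a) There is a null design with scalar heteroskedasticity in which the limiting rejection probability exceeds $1-\delta$ for $J$ and is below $\alpha(c)+\delta$ for $KP$.*

*(b) For every positive definite $m\times m$ matrix $\Lambda$, there is a null design with $\mu^2=\Lambda$ in which the limiting rejection probability exceeds $1-\delta$ for $KP$ and is at most $\alpha(c)$ for $J$.*

Thus no fixed critical value makes either test valid, and no lower bound on the concentration matrix protects $KP$. The designs have bounded instruments and conditionally normal errors. In part (b) the structural and first-stage errors are even conditionally independent.

The next result separates the two tests. Let $\xi,\zeta_1,\dots,\zeta_q$ be independent standard normals, and put $S_r=\zeta_1^2+\dots+\zeta_r^2$ and $S=S_q$.

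**Theorem 3.4.** *Let $c>0$, and put $\overline{\operatorname{Sz}}(c)=\sup_{\Omega\in\mathcal H_S}\operatorname{Sz}_{KP}(c,\Omega)$.*

*(a) For every $\Omega\in\mathcal H$, $\ \operatorname{Sz}_J(c,\Omega)\ge p_q(c)>\alpha(c)$.*

*(b) With $r=\min(q,m)$,*
$$\mathbb P\left(S+SS_r/\xi^2>c\right)\ \le\ \overline{\operatorname{Sz}}(c)\ \le\ p_q(c).$$
*In particular, $\overline{\operatorname{Sz}}(c)=p_q(c)$ whenever $k\le 2m$.*

*(c) Let $m=1$. Let $\lambda_1\ge\lambda_2$ be the eigenvalues of $\Xi'\Xi$ for a $q\times2$ standard normal matrix $\Xi$, and let $\mathcal C$ be an independent standard Cauchy variable. Then*
$$0\ \le\ \overline{\operatorname{Sz}}(c)-\mathbb P(\lambda_2+\lambda_1\mathcal C^2>c)\ \le\ \mathbb P(\chi^2_q>c/2)+\mathbb P(\chi^2_{2q}>c).$$

The upper bound in (b) holds however strong the scalar heteroskedasticity is. Both bounds in (b) are of order $c^{-1/2}$ as $c\to\infty$. Part (c) gives the size for one regressor and any number of instruments, up to an error that is exponentially small in $c$.

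We now turn to a given, arbitrary form of heteroskedasticity. Define
$$\gamma(\Omega)=\inf_{Y\text{ regular}}\ \mathcal D(Y,\Omega)/\mathcal K(Y,\Omega).$$

**Theorem 3.5.** *(a) For every $c>0$ there is $\kappa_0=\kappa_0(c,k,m)>1$ such that*
$$\operatorname{Sz}_{KP}(c,\Omega)=\alpha(c)\qquad\text{for all }\Omega\in\mathcal H\text{ with }\kappa\le\kappa_0 .$$

*(b) For every $\Omega\in\mathcal H$, the number $\gamma=\gamma(\Omega)$ lies in $[1/\kappa,1]$, and*
$$\operatorname{Sz}_{KP}(c,\Omega)\le\mathbb P(\chi^2_k>\gamma c),\qquad \lim_{c\to\infty}\frac{\log\operatorname{Sz}_{KP}(c,\Omega)}{\log\alpha(c)}=\gamma .$$

*(c) We have $\gamma=1$ if and only if $\kappa=1$. For $\Omega\in\mathcal H_S$, $\gamma=1/\kappa$.*

*Consequently, $KP$ has correct size at every level if and only if $\bar\Omega$ is proportional to $\Sigma\otimes Q$.*

Continuity alone would give a small distortion under mild heteroskedasticity. Part (a) says that there is none. Combining the theorems settles the comparison of the two tests.

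**Corollary 3.6.** *(a) If $\Omega\in\mathcal H_S$, then $\operatorname{Sz}_{KP}(c,\Omega)\le\operatorname{Sz}_J(c,\Omega)$ for every $c>0$.*

*(b) For every $\Omega\in\mathcal H$, $\ \operatorname{Sz}_{KP}(c,\Omega)/\operatorname{Sz}_J(c,\Omega)\to0$ as $c\to\infty$.*

*(c) For every $c>0$ there is $\Omega\in\mathcal H$ with $\operatorname{Sz}_{KP}(c,\Omega)>\operatorname{Sz}_J(c,\Omega)$.*

## 4 Numerical values

The probability (1.1) can be evaluated without simulation. We have $S+S^2/\xi^2=(S+\xi^2)(S/\xi^2)$, and the two factors are independent. By the duplication formula for the gamma function, a product of independent $\chi^2_{q+1}$ and $\chi^2_q$ variables has the law of $G_q^2$, where $G_q\sim\text{Gamma}(q,1)$. Hence
$$p_q(c)=\mathbb P\big(G_q>\sqrt c\,|\xi|\big)=\sum_{j=0}^{q-1}\frac{c^{j/2}}{j!}\,\mathbb E\Big[|\xi|^je^{-\sqrt c|\xi|}\Big].$$
In particular,
$$p_1(c)=e^{c/2}\,\mathbb P(\chi^2_1>c),\qquad p_q(c)\sim q\sqrt{2/(\pi c)}\quad\text{as }c\to\infty.\tag{4.1}$$

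**Table 4.1.** Values of $p_q(c)$ at the usual $\chi^2_q$ critical values.

| Nominal level | $q=1$ | $q=2$ | $q=3$ |
|---|---|---|---|
| 10% | 0.39 | 0.56 | 0.68 |
| 5% | 0.34 | 0.52 | 0.64 |
| 1% | 0.28 | 0.45 | 0.57 |

Each entry is a lower bound for the size of $J$ under any form of heteroskedasticity. It is also the exact size of $KP$ over scalar heteroskedasticity when $m\ge q$. For $q=1$, restoring a 5% level over that class requires a critical value of about 253 in place of 3.84. For comparison, the largest rejection frequency of the 10% $KP$-test tabulated by Lane and Windmeijer (2025) is 0.129.

The condition $k\le2m$ in Theorem 3.4(b) cannot simply be dropped. For $m=1$, part (c) and $\lambda_1+\lambda_2\sim\chi^2_{2q}$ give $\limsup_{c\to\infty}\sqrt c\ \overline{\operatorname{Sz}}(c)\le(2/\pi)\sqrt{2q}$. For $q\ge2$ this is smaller than the constant $q\sqrt{2/\pi}$ in (4.1).

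## 5 Conclusion

In terms of size, the preference for $KP$ over $J$ is correct under scalar heteroskedasticity, under sufficiently mild heteroskedasticity of any form, and at sufficiently small levels for any fixed form. It is false in general, and over unrestricted heteroskedasticity both tests have size one.

Two constants are left undetermined. For $k>2m$, the size of $KP$ over the scalar class is bracketed by Theorem 3.4 and equals the finite-dimensional supremum in Lemma A.1, but we do not have it in closed form. We also prove only the existence of the threshold $\kappa_0$.

# Appendix

## A Proofs for Sections 2 and 3

### A.1 The limiting distributions

**Proof of Lemma 2.2.** Put $\tilde W=W\hat T$ and $Z_*=Z(Z'Z)^{-1/2}$. Then $\tilde W'\tilde W=nI$ and $P_Z\tilde W=Z_*\hat Y$.

Since $\hat T$ is lower triangular, the last $m$ columns of $\tilde W$ span $\operatorname{col}(X)$. For 2SLS it follows that $\hat u\propto\tilde Wb$ and $\operatorname{col}(\hat X)=Z_*\operatorname{col}(\hat Y_X)$, with $b$ as in the definition of $\mathcal J$.

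For LIML, $\hat u\propto\tilde Wb$ with $b$ as in the definition of $\mathcal K$. The matrix $X_*=P^\perp_{\hat u}X$ spans $\tilde Wb^\perp$. As $g'\hat Y'\hat Yb=0$ for $g\perp b$, we have $\hat u'P_ZX_*=0$. Therefore
$$Z'P^\perp_{\hat u}Z\,(Z'Z)^{-1}Z'X_*=Z'X_*=Z'P^\perp_{\hat u}X .$$
So $\hat X=P_ZX_*$, which spans $Z_*\hat Yb^\perp$.

In both cases $\tilde Z$ is a basis of $\operatorname{col}(Z_*U)$. Statistic (2.2) is invariant to the choice of this basis and to the scale of $\hat u$. Substituting $Z_*U$ for $\tilde Z$ and $\tilde Wb$ for $\hat u$ gives (2.3). ∎

**Proof of Theorem 3.2.** Since $\mathbb E|z_i|^2<\infty$, we have $\max_{i\le n}|z_i|^2/n\overset p\to0$. As $w_i-\bar v_i=\bar C'z_i/\sqrt n$,
$$\frac1n\sum_i|w_i-\bar v_i|^2(1+|z_i|^2)\le\|\bar C\|^2\,\frac{\max_i|z_i|^2}{n}\cdot\frac1n\sum_i(1+|z_i|^2)\overset p\to0 .$$
The law of large numbers and the Cauchy–Schwarz inequality give $\hat T\overset p\to T$ and $\hat\Omega\overset p\to\Omega$. With $\hat Q=Z'Z/n$, the central limit theorem gives
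$$\hat Y=\hat Q^{1/2}\bar C\hat T+\hat Q^{-1/2}n^{-1/2}Z'\bar V\hat T\overset d\to Y .$$

Almost every $Y$ is regular and has $b_0\ne0$ in the definition of $\mathcal K$. For almost every $Y$, the spaces $\operatorname{col}(Y_X)$ and $Yb^\perp$ are also complementary to any given $q$-dimensional space. Indeed, when $Y$ is standard normal, $\pm b$ and these two spaces are uniformly distributed. These conditions are open, and $\hat u'P_Z\hat u/\hat u'\hat u=O_p(1/n)$. So both statistics are defined with probability tending to one. Lemma 2.2 and the continuous mapping theorem give the convergence.

Both functions are positive at regular matrices. By homogeneity, a level set meets each ray of regular matrices at most once, so it has Lebesgue measure zero. ∎

### A.2 Four elementary facts

From now on we work with $Y=M+E$, where $\operatorname{vec}E\sim N(0,\Omega)$. Almost sure limits of a statistic give lower bounds on its size by Fatou's lemma.

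**(F1)** For positive definite $H$ and $x\in\mathbb R^k$, generalised least squares gives
$$x'U(U'HU)^{-1}U'x=\min_{U'd=0}|H^{-1/2}(x+d)|^2 .$$

**(F2)** For regular $Y$, the unit vector $a=Yb/\sigma(Y)$ lies in $\operatorname{col}(U)$, where $(b,U)$ are as in $\mathcal K$. Hence
$$\sigma(Y)^2/\omega(a,b)\ \le\ \mathcal K(Y,\Omega)\ \le\ \sigma(Y)^2/\omega_{\min}.$$
The first inequality is Cauchy–Schwarz. The second holds for every $Y$.

**(F3)** *If $M=tM_*$ with $M_*$ of rank $m$, then $\mathbb P(\mathcal K>c)\to\alpha(c)$ as $t\to\infty$. In particular $\operatorname{Sz}_{KP}(c,\Omega)\ge\alpha(c)$.*

Let $g$ and $U_*$ be orthonormal bases of the right and left null spaces of $M_*$. With suitable choices, $b\to g$ and $U\to U_*$. Since $U'Y$ vanishes on $b^\perp$, we have $(g'b)\,U'Yb=U'Yg=U'Eg$. So $\mathcal K\to g'E'U_*[U_*'\Omega(g)U_*]^{-1}U_*'Eg\sim\chi^2_q$.

**(F4)** *If $H_0,\dots,H_m$ are positive definite with common orthonormal eigenvectors $f_1,\dots,f_k$, then $\operatorname{diag}(H_0,\dots,H_m)\in\mathcal H$, with $Q=I$ and $\Sigma=I$.*

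Choose $\rho\in(0,1)$ with $\rho\operatorname{tr}H_l<k$ for all $l$. Let $z_i$ take each value $\pm\sqrt{k/\rho}\,f_j$ with probability $\rho/(2k)$, and let $z_i=0$ otherwise. Given $z_i$, let the components of $\bar v_i$ be independent centred normals. Component $l$ has variance $f_j'H_lf_j$ at $\pm\sqrt{k/\rho}\,f_j$, and variance $(1-\rho\operatorname{tr}H_l/k)/(1-\rho)$ at zero. The moments are then as claimed. If the $H_l$ are equal, the heteroskedasticity is scalar.

### A.3 The $J$-test

**Proof of Theorems 3.4(a) and 3.3(a).** Let $H=\Omega(e_1)$ have eigenvalues $h_1\le\dots\le h_k$ and orthonormal eigenvectors $f_1,\dots,f_k$. Put $F=[f_{q+2}\ \cdots\ f_k]$, which has $m-1$ columns. Take the rank-$m$ matrix
$$M=t\,[f_1\ \ 0\ \ F].$$
Then $x=Ye_1\sim N(0,H)$. Its projection off $\operatorname{col}(F)$ can be written as
$$x_*=\sqrt{h_1}\,\xi f_1+\sum_{j=1}^q\sqrt{h_{j+1}}\,\zeta_jf_{j+1}.$$

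As $t\to\infty$, we have $Y_0/t\to f_1$ and $Y_X\operatorname{diag}(1,t^{-1}I)\to[x\ \ F]$. Thus, in the definition of $\mathcal J$, $U$ can be taken to converge to a basis $U_*$ of $\operatorname{col}[x\ \ F]^\perp$. Also $b/t\to-\varrho e_1$, where $\varrho=x_*'f_1/|x_*|^2$. Since $U'Yb=U'Y_0$,
$$\mathcal J\to\varrho^{-2}\,f_1'U_*(U_*'HU_*)^{-1}U_*'f_1 .$$
By (F1), the quadratic form equals $S/\{h_1(\xi^2+S)\}$. Therefore, almost surely,
$$\mathcal J\to\frac{S\,\big(\xi^2+\sum_j(h_{j+1}/h_1)\zeta_j^2\big)^2}{\xi^2(\xi^2+S)}\ \ge\ S+\frac{S^2}{\xi^2}.\tag{A.1}$$
This proves Theorem 3.4(a).

For Theorem 3.3(a), take $\Omega=I\otimes H$, realised by (F4). The limit in (A.1) diverges as $h_2/h_1\to\infty$. Choose $h_2/h_1$ large and then $t$ large, and apply (F3) to $KP$. Both strict inequalities persist when $M$ is replaced by a nearby matrix $C[\beta\ \ I_m]$. ∎

### A.4 The $KP$-test under unrestricted heteroskedasticity

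**Proof of Theorem 3.3(b).** Let $f_1,\dots,f_k$ be the standard basis and let $0<\varepsilon<1$. Use (F4) with
$$\Omega=\operatorname{diag}(H_u,H_v,\dots,H_v),\qquad H_u=\operatorname{diag}(1,\varepsilon^2,\dots,\varepsilon^2).$$
Set $\beta=0$ and $C=\varepsilon(\operatorname{tr}H_u/k)^{1/2}[f_2\ \cdots\ f_{m+1}]\Lambda^{1/2}$. We treat two choices of $H_v$:
$$\text{Design A: } H_v=\varepsilon^2H_u,\qquad\qquad\text{Design B: } H_v=\varepsilon^4I_k .$$
In Design A, $\mu^2=kC'C/\operatorname{tr}H_v=\Lambda$. Design B is needed for Corollary 3.6.

Write $Y=Y^\varepsilon\operatorname{diag}(1,\varepsilon I_m)$, built from the same standard normals for all $\varepsilon$. As $\varepsilon\to0$,
$$Y^\varepsilon\to\big[\,\xi f_1\ \ \ \ k^{-1/2}[f_2\ \cdots\ f_{m+1}]\Lambda^{1/2}+f_1\nu'\,\big],$$
where $\nu$ is standard normal in Design A and zero in Design B. The limit has full column rank almost surely.

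In both designs $H_v\le\varepsilon^2H_u$. With $(a,b)$ as in (F2), this gives
$$\omega(a,b)\le(b_0^2+\varepsilon^2|b_X|^2)\,a'H_ua,\qquad \sigma(Y)^2=|Yb|^2\ge(b_0^2+\varepsilon^2|b_X|^2)\,\sigma(Y^\varepsilon)^2 .$$
Hence $\mathcal K\ge\sigma(Y^\varepsilon)^2/a'H_ua$. Now $Y'a=\sigma(Y)b$, so $|a'Y_0|\le\sigma(Y)\le|Ye_1|\to0$. As $Y_0\to\xi f_1$, we get $a'f_1\to0$ and therefore $a'H_ua\to0$. Thus $\mathcal K\to\infty$ almost surely.

For $\mathcal J$ we have $b_0=1$, so $\Omega(b)\ge H_u$. The matrix $U$ depends only on $Y_X$, which is independent of $Y_0\sim N(0,H_u)$. Hence $\mathcal J\le Y_0'U(U'H_uU)^{-1}U'Y_0\sim\chi^2_q$. ∎

### A.5 The $KP$-test under scalar heteroskedasticity

Let $[s\ \ N]$ be a $q\times(m+1)$ standard normal matrix, and put $S=|s|^2$. Let $A$ ($q\times q$) and $G$ ($m\times m$) be positive definite, and let $\Delta$ be any $q\times m$ matrix. Let $\tilde b$ minimise
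$$\mathcal Q(g)=\big|A^{1/2}\{s\,g_0+(N+\Delta)g_X\}\big|^2+g_X'Gg_X$$
over unit vectors $g\in\mathbb R^{m+1}$.

**Lemma A.1.** *(i) Almost surely $\tilde b_0\neq0$ and $\tilde b$ is unique up to sign. Moreover $\mathbb P(S>c\tilde b_0^2)\le p_q(c)$.*

*(ii) $\overline{\operatorname{Sz}}(c)=\sup_{A,G,\Delta}\mathbb P(S>c\tilde b_0^2)$.*

**Proof.** (i) Completing the square gives $\mathcal Q(g)=(s'As)(g_0+\ell'g_X)^2+g_X'Lg_X$, where
$$\ell=\frac{(N+\Delta)'As}{s'As},\qquad L=G+(N+\Delta)'\Big(A-\frac{Ass'A}{s'As}\Big)(N+\Delta).$$
Let $\lambda>0$ be the smallest eigenvalue of $L$, let $w$ be a unit eigenvector for it, and put $\tau=\ell'w$. Evaluating $\mathcal Q$ at $(-\tau,w')'/\sqrt{1+\tau^2}$ gives
$$\lambda(1-\tilde b_0^2)\le\mathcal Q(\tilde b)\le\frac{\lambda}{1+\tau^2},\qquad\text{so}\qquad \tilde b_0^2\ge\frac{\tau^2}{1+\tau^2}.$$

The matrix $A-Ass'A/s'As$ annihilates $s$. So $L$, and hence $w$, is a function of $(s,P_s^\perp N)$. The vector $N's/|s|$ is standard normal and independent of this pair. Therefore $\xi=w'N's/|s|$ is also standard normal and independent of the pair. Substituting $N=P_sN+P_s^\perp N$ in $\ell$ gives
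$$|s|\,\tau=\xi+d,$$
where $d$ is a function of $(s,P_s^\perp N)$.

In particular $\tau\ne0$ almost surely, so every minimiser has $\tilde b_0\ne0$. An eigenspace of dimension two or more would contain a minimiser with $\tilde b_0=0$, which proves uniqueness. Finally,
$$S/\tilde b_0^2\le S+S^2/(\xi+d)^2 .$$
Condition on $(s,P_s^\perp N)$ and use $\mathbb P(|\xi+d|<x)\le\mathbb P(|\xi|<x)$ for fixed $d$ and $x$.

(ii) Let $\Omega=I\otimes H$. Then $\Omega(b)=H$ for unit $b$, and (F1) gives
$$\mathcal K=\min_{g'b=1}|H^{-1/2}Yg|^2=\big\{b'(Y'H^{-1}Y)^{-1}b\big\}^{-1}.\tag{A.2}$$

*Upper bound.* Choose an orthogonal $O$ such that the first $q$ rows of $OH^{-1/2}M$ vanish. Write $OH^{-1/2}Y=\binom{\Xi}{R}$. Here $\Xi$ is a $q\times(m+1)$ standard normal matrix independent of $R$, and $R$ has rank $m$ almost surely. Partition $B=OHO'$ conformably and put $B_{2\cdot1}=B_{22}-B_{21}B_{11}^{-1}B_{12}$. Then
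$$Y'Y=(\Xi+B_{11}^{-1}B_{12}R)'B_{11}(\Xi+B_{11}^{-1}B_{12}R)+R'B_{2\cdot1}R .$$

Condition on $R$. Choose an orthogonal $O_R$ with $RO_R=[0\ \ R_1]$, and write $\Xi O_R=[s\ \ N]$, which is again standard normal. Then $|YO_Rg|^2=\mathcal Q(g)$ with
$$A=B_{11},\qquad \Delta=B_{11}^{-1}B_{12}R_1,\qquad G=R_1'B_{2\cdot1}R_1 .$$
So $\tilde b=\pm O_R'b$. Taking $g$ proportional to $O_Re_0$ in (A.2) yields $\mathcal K\le S/\tilde b_0^2$. Averaging over $R$ gives the upper bound.

*Lower bound.* Given $(A,G,\Delta)$ and $t>0$, take
$$H=\begin{pmatrix}I&\Delta/t\\0&I\end{pmatrix}'\begin{pmatrix}A&0\\0&G/t^2\end{pmatrix}\begin{pmatrix}I&\Delta/t\\0&I\end{pmatrix},\qquad M=H^{1/2}\begin{pmatrix}0&0\\0&tI_m\end{pmatrix}.$$
Then $H^{-1/2}Y=\binom{\Xi}{R}$ with $\Xi=[s\ \ N]$, and $R/t\to[0\ \ I_m]$ as $t\to\infty$. Thus $|Yg|^2\to\mathcal Q(g)$ for all $g$, and $b\to\pm\tilde b$ by (i). Also
$$H^{-1/2}Y\operatorname{diag}(1,t^{-1}I_m)\to\begin{pmatrix}s&0\\Re_0&I_m\end{pmatrix},$$
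which implies $(Y'H^{-1}Y)^{-1}\to e_0e_0'/S$. By (A.2), $\mathcal K\to S/\tilde b_0^2$ almost surely. ∎

**Proof of Theorem 3.4(b).** The upper bound follows from Lemma A.1.

For the lower bound take $\Delta=0$, $A=\operatorname{diag}(I_r,\varepsilon I_{q-r})$ and $G=\operatorname{diag}(\varepsilon I_r,I_{m-r})$. Let $s_{(r)}$ be the first $r$ entries of $s$, and let $N_{(r)}$ be the leading $r\times r$ block of $N$. As $\varepsilon\to0$, $\mathcal Q$ converges to a nonnegative form whose kernel is spanned by $(1,-(N_{(r)}^{-1}s_{(r)})',0')'$. Hence
$$S/\tilde b_0^2\to S\big(1+|N_{(r)}^{-1}s_{(r)}|^2\big).$$
Given $s$, rotation invariance shows that $|s_{(r)}|^2/|N_{(r)}^{-1}s_{(r)}|^2$ is distributed as the squared distance of one row of $N_{(r)}$ from the span of the others. That distribution is $\chi^2_1$. So the limit has the law of $S+SS_r/\xi^2$. ∎

**Proof of Theorem 3.4(c).** Put $\Xi=[s\ \ N]$. We first consider the limiting case $\Delta=0$, $G=0$. By right rotation invariance of $\Xi$,
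$$\mathbb P(S>c\tilde b_0^2)=\mathbb P\big(e'(\Xi'\Xi-c\,\tilde b\tilde b')e>0\big),\tag{A.3}$$
where $e$ is uniform on the unit circle and independent of $\Xi$. For $A=I$, $\tilde b$ is the eigenvector of $\Xi'\Xi$ for $\lambda_2$, and (A.3) equals $\mathbb P(\lambda_2+\lambda_1\mathcal C^2>c)$. Letting $G\downarrow0$ in Lemma A.1(ii) gives the lower bound.

For general $A$, the quadratic form in (A.3) equals $(\lambda_1+\lambda_2-c+d\cos\phi)/2$. Here $\phi$ is a uniform angle and $d$ is the difference between the two eigenvalues of $\Xi'\Xi-c\tilde b\tilde b'$. Weyl's inequalities give $d\le\lambda_1-\lambda_2+c$, with equality when $A=I$. On the event $\lambda_1+\lambda_2<c$, the conditional probability that the form is positive is nondecreasing in $d$. So, for every $A$, (A.3) is at most
$$\mathbb P(\lambda_2+\lambda_1\mathcal C^2>c)+\mathbb P(\chi^2_{2q}>c).$$

Now let $\Delta$ and $G$ be arbitrary. Put $x=N+\Delta$, and condition on $s$ with $\vartheta=S/c<1/2$. The eigenvector formula for a symmetric $2\times2$ matrix shows that $\tilde b_0^2<\vartheta$ if and only if
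$$x'Ax+G+\frac{1-2\vartheta}{\sqrt{\vartheta(1-\vartheta)}}\,|x'As|<s'As .$$
This set of $x$ is convex and symmetric about zero, and it grows as $G\downarrow0$. By Anderson (1955), translating a centred normal vector cannot increase the probability of a symmetric convex set. So the conditional probability is largest at $\Delta=0$, $G=0$. The excluded values of $s$ have probability $\mathbb P(\chi^2_q>c/2)$. ∎

### A.6 The $KP$-test for a given form of heteroskedasticity

In this subsection $f$ is the $\chi^2_q$ density. The symbol $B$ denotes constants that depend only on $(c,k,m)$ and may change from line to line.

**Lemma A.2.** *Let $w=(w_1',w_2')'$ be standard normal in $\mathbb R^m\times\mathbb R^q$. Let $P$ be a polynomial of degree at most four whose coefficients are bounded in absolute value by $\eta$. For small $\eta$,*
$$\Big|\,\mathbb P\big(|w_2|^2+P(w)>c\big)-\alpha(c)-f(c)\,\mathbb E\big[P(w)\,\big|\,|w_2|^2=c\big]\Big|\le B\eta^2 .$$

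**Proof.** Put $S=|w_2|^2$, $e=w_2/|w_2|$, $P_c=P(w_1,\sqrt c\,e)$ and $\Upsilon=(1+|w_1|)^4$. Then $S$ is independent of $(w_1,e)$. For all real $x$ we have $|\mathbb P(S>c-x)-\alpha(c)-f(c)x|\le Bx^2$. So the claim holds with $P_c$ in place of $P(w)$.

It remains to compare the events $S+P>c$ and $S+P_c>c$. We may assume $|w|\le\eta^{-1/8}$, since the complement has probability $O(\eta^2)$. Then $|P|,|P_c|\le B\eta^{1/2}\le c/2$.

If exactly one of the events occurs, then $|S-c|\le\max(|P|,|P_c|)\le c/2$. In this range of $S$, the quantities $|P|$, $|P_c|$ and $|\partial P/\partial S|$ are at most $B\eta\Upsilon$. Hence $|S-c|\le B\eta\Upsilon$, and
$$|S+P_c-c|\le|P-P_c|\le B\eta^2\Upsilon^2 .$$
As $f$ is bounded on $[c/2,3c/2]$, this has probability at most $B\eta^2\Upsilon^2$ given $(w_1,e)$. Take expectations. ∎

**Proof of Theorem 3.5(a).** By (F3), only the upper bound is needed. The last supremum in (3.1) is unchanged by rescaling $\Omega$. By (2.1), it therefore suffices to treat $\|\Omega-I\|\le\varepsilon$ for a small $\varepsilon>0$. This condition and $\mathcal K$ are both preserved when $Y$ is multiplied on either side by an orthogonal matrix and $\Omega$ is transformed accordingly.

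*Step 1: conditioning.* Rotate so that $Me_0=0$, and in this proof write $u=Y_0\sim N(0,\Omega_{00})$. As in Moreira (2003) and Kleibergen (2005), decompose $Y_X=D+\Gamma(u)$, where $\Gamma$ is linear and $D$ is independent of $u$. The map $\Gamma$ depends smoothly on $\Omega$ and vanishes at $\Omega=I$.

Condition on $D$, which has rank $m$ almost surely. After further rotations we may assume
$$D=D_\theta=\binom{\Theta^{-1}}{0},\qquad\Theta=\operatorname{diag}(\theta_1,\dots,\theta_m),\qquad\theta_j>0 .$$
Put $K(u,\theta)=\mathcal K([u\ \ D_\theta+\Gamma(u)],\Omega)$ and $\|\theta\|=\max_j\theta_j$. Partition $u$ into $u_1\in\mathbb R^m$ and $u_2\in\mathbb R^q$. We show that $\mathbb P(K(u,\theta)>c)\le\alpha(c)$ for every $\theta$.

*Step 2: an expansion for small $\theta$.* For $\psi\in\mathbb R^m$ put
$$X_\theta=\binom{I_m}{0}+\Gamma(u)\Theta,\qquad r=u-X_\theta\psi,\qquad \lambda=\frac{|r|^2}{1+|\Theta\psi|^2}.$$
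The vector $b=(1,-(\Theta\psi)')'$ satisfies $Yb=r$. It is an eigenvector of $Y'Y$, with eigenvalue $\lambda$, if
$$X_\theta'r+\lambda\Theta^2\psi=0 .\tag{A.4}$$
Indeed, (A.4) gives the last $m$ eigenvector equations, and the first then follows from $b'(Y'Y-\lambda I)b=0$.

At $\theta=0$, (A.4) reads $u_1-\psi=0$. By the implicit function theorem, it has a solution that is smooth in $(u,\theta,\Omega)$ near the compact set $\{|u|\le1\}\times\{0\}\times\{I\}$. The eigenvalue $\lambda$ is bounded there. By interlacing, the second smallest singular value of $Y$ is at least $\sigma(Y_X)\ge\|\theta\|^{-1}-B$. So $\lambda$ is the smallest eigenvalue when $\theta$ is small.

The space $Yb^\perp$ is spanned by $X_\theta+u\psi'\Theta^2$, which is close to $\binom{I_m}{0}$. Therefore $K$ extends to a smooth function of $(u,\theta,\Omega)$ near the same compact set.

Let $K_j(u,\theta)$ be the term of degree $j$ in its Taylor expansion in $\theta$. Homogeneity of $\mathcal K$ gives $K(tu,\theta)=t^2K(u,t\theta)$ for $t>0$. Thus $K_j$ is smooth and homogeneous of degree $j+2$ in $u$, so it is a homogeneous polynomial of that degree. The same identity extends the expansion to larger $u$:
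$$|K-K_0-K_1-K_2|\le B(1+|u|)^5\|\theta\|^3\qquad\text{when }(1+|u|)\|\theta\|\text{ is small}.\tag{A.5}$$
Here $K_0=u_2'\operatorname{Var}(u_2)^{-1}u_2$. At $\Omega=I$ we have $K=\lambda$, and (A.4) gives $\psi=u_1+O(\|\theta\|^2)$. Hence
$$K_1=0,\qquad K_2=-|u_2|^2\,|\Theta u_1|^2\qquad\text{at }\Omega=I .\tag{A.6}$$

*Step 3: the rejection probability for small $\theta$.* Write $u=Lw$, with $w$ standard normal and $L$ the upper triangular matrix with positive diagonal such that $LL'=\Omega_{00}$. Then $K_0=|w_2|^2$. The event $|u|>\|\theta\|^{-1/10}$ has probability $O(\|\theta\|^3)$. Outside it, (A.5) gives
$$K\le|w_2|^2+P(w),\qquad P=K_1+K_2+B\|\theta\|^{5/2}.$$

By (A.6) and smoothness in $\Omega$, the coefficients of $P$ are $O(\varepsilon\|\theta\|+\|\theta\|^2)$. Given $|w_2|^2=c$, the cubic $K_1$ has mean zero because it is odd. The quartic $K_2$ has conditional mean $-c\sum_j\theta_j^2+O(\varepsilon\|\theta\|^2)$. Lemma A.2 now gives
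$$\mathbb P(K>c)\le\alpha(c)-\|\theta\|^2\big\{cf(c)-B\varepsilon-B\|\theta\|^{1/2}\big\}.$$
So there are $\theta_*,\varepsilon_*>0$ such that $\mathbb P(K>c)\le\alpha(c)$ whenever $\|\theta\|\le\theta_*$ and $\varepsilon\le\varepsilon_*$.

*Step 4: the remaining $\theta$.* Suppose $\theta_j\ge\theta_*$ for some $j$. Bound $\sigma(Y)$ using the trial vector $(1,-(\Theta u_1)')'$. Then (F2) gives
$$K\le\frac1{1-\varepsilon}\bigg(\frac{|u_2|}{(1+\theta_*^2u_{1j}^2)^{1/2}}+B\varepsilon|u|\bigg)^2 .$$
The right side depends on $\theta$ only through $j$. As $\varepsilon\to0$, the probability that it exceeds $c$ converges, uniformly in $\Omega$ and $j$, to $\mathbb P\{S>c(1+\theta_*^2\xi^2)\}<\alpha(c)$. Reducing $\varepsilon$ if necessary completes the proof. ∎

**Proof of Theorem 3.5(b).** By (2.4), $\mathcal D\ge\sigma(Y)^2/\omega_{\max}$. With (F2), this gives $\gamma\ge1/\kappa$. If $Mg=0$ and $|g|=1$, then almost surely
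$$\gamma\mathcal K\le\mathcal D\le g'Y'\Omega(g)^{-1}Yg\sim\chi^2_k .$$
This proves the upper bound on the size.

Let $\gamma'>\gamma$. By homogeneity there is a regular $Y_*$ with $\mathcal K(Y_*,\Omega)>1$ and $\mathcal D(Y_*,\Omega)<\gamma'$. Let $M_*$ attain the minimum in (2.4) for $Y_*$. On some ball $\mathcal N$ around $Y_*$ we have
$$\mathcal K(Y,\Omega)>1,\qquad \operatorname{vec}(Y-M_*)'\Omega^{-1}\operatorname{vec}(Y-M_*)<\gamma' .$$
Take $M=\sqrt c\,M_*$ and integrate the normal density over $\sqrt c\,\mathcal N$. For $c\ge1$, this bounds $\operatorname{Sz}_{KP}(c,\Omega)$ below by a positive constant times $e^{-\gamma'c/2}$.

Since $\log\mathbb P(\chi^2_j>x)\sim-x/2$ for each $j$, the stated limit follows. By (F3) it is at most one. ∎

**Proof of Theorem 3.5(c).** If $\kappa=1$ then $\gamma=1$ by part (b).

Let $\mathcal E$ be the set of pairs of unit vectors with $\omega(a,b)=\omega_{\min}$. Take $(a,b)\in\mathcal E$ and any $Y$ with $Y'Y=I$ and $Yb=a$. For $t\in(0,1)$, the matrix $Y-tab'$ is regular. Its smallest singular value is $1-t$, with singular vectors $(a,b)$. By (F2), $\mathcal K(Y-tab',\Omega)\ge(1-t)^2/\omega_{\min}$. Letting $t\to0$ gives, for every unit $g$,
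$$\gamma\ \le\ \omega_{\min}\,\mathcal D(Y,\Omega)\ \le\ \omega_{\min}\,g'Y'\Omega(g)^{-1}Yg .\tag{A.7}$$

Suppose $\gamma=1$. Since $\Omega(g)\ge\omega_{\min}I$ and $|Yg|=1$, (A.7) forces $Yg$ to be an eigenvector of $\Omega(g)$ with eigenvalue $\omega_{\min}$. Thus $(Yg,g)\in\mathcal E$. Whenever unit vectors satisfy $\bar a'a=\bar b'b$, we can choose $Y$ so that also $Y\bar b=\bar a$. Hence
$$(a,b)\in\mathcal E\ \text{ and }\ \bar a'a=\bar b'b\quad\Longrightarrow\quad(\bar a,\bar b)\in\mathcal E .\tag{A.8}$$

Any pair of unit vectors can be written as $(a(\phi_1),b(\phi_2))$, where $a(\cdot)$ and $b(\cdot)$ are unit-speed great circles starting at $a$ and $b$. Put $\phi=(\phi_1+\phi_2)/2$. One application of (A.8) puts $(a(\phi),b(\phi))$ in $\mathcal E$. A second puts $(a(\phi_1),b(\phi_2))$ in $\mathcal E$, because $\cos(\phi_1-\phi)=\cos(\phi_2-\phi)$. So $\omega$ is constant and $\kappa=1$.

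Finally let $\Omega=I\otimes H$. Choose $Y$ so that $Yb$ and $Yg$, for some unit $g\perp b$, are orthonormal eigenvectors of $H$ for its smallest and largest eigenvalues. Then (A.7) gives $\gamma\le1/\kappa$, and part (b) gives equality. ∎

### A.7 Comparison of the tests

**Proof of Corollary 3.6.** Part (a) follows from Theorem 3.4(a) and (b). Part (b) follows from Theorem 3.4(a), Theorem 3.5(b) and (4.1).

For part (c), take Design B of Section A.4, where $\operatorname{Sz}_{KP}(c,\Omega)\to1$ as $\varepsilon\to0$. It suffices to bound $\operatorname{Sz}_J(c,\Omega)$ away from one, uniformly in $\varepsilon$.

The function $\mathcal J$ is unchanged if $Y_X$ is multiplied by a constant and $H_v$ by its square. So we may take $H_v=I$. Then $Y_X=C+N$ and $Y_0=C\beta+\eta$, where $C$ has rank $m$, $N$ is standard normal, and $\eta\sim N(0,H_u)$ is independent of $N$. By continuity we may assume $\beta\neq0$.

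Put $w=\beta/|\beta|$ and $\tilde\beta=Y_X^+Y_0$. Since $\Omega(b)=H_u+|\tilde\beta|^2I$, the triangle inequality gives
$$\sqrt{\mathcal J}\le\sqrt{S_\eta}+\frac{|\beta|\,|U'Cw|}{|w'\tilde\beta|},\qquad S_\eta=\eta'U(U'H_uU)^{-1}U'\eta,$$
where $w'\tilde\beta=|\beta|\,w'Y_X^+Cw+w'Y_X^+\eta$.

Given $Y_X$, the variable $S_\eta$ is $\chi^2_q$ and is even in $\eta$. So, with conditional probability at least $\{1-\alpha(c/4)\}/2$, we have $S_\eta\le c/4$ and the two terms of $w'\tilde\beta$ do not have opposite signs. On this event,
$$\sqrt{\mathcal J}\le\tfrac12\sqrt c+\mathcal R,\qquad\mathcal R=|U'Cw|\,/\,|w'Y_X^+Cw| .$$

Let $x_*$ and $\mu_*$ be the projections of $Y_Xw$ and $Cw$ on the orthogonal complement of $Y_Xw^\perp$. This space has dimension $q+1$ and is independent of $Nw$, and $\mu_*\neq0$ almost surely. Partitioned regression gives
$$w'Y_X^+Cw=x_*'\mu_*/|x_*|^2,\qquad |U'Cw|=|P^\perp_{x_*}\mu_*| .$$
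Given the space, the component of $x_*$ along $\mu_*$ is $|\mu_*|+\xi$, and the remainder has squared length $S\sim\chi^2_q$, independent of $\xi$. Hence
$$\mathcal R^2=S+S^2/(|\mu_*|+\xi)^2,$$
and so $\mathbb P(\mathcal R^2>c/4)\le p_q(c/4)$. Therefore
$$\mathbb P(\mathcal J\le c)\ge\tfrac12\{1-\alpha(c/4)\}\{1-p_q(c/4)\}>0 ,$$
uniformly in $\beta$, $C$ and $\varepsilon$. ∎
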